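# Integer roots of the fully packed loop polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aigner proved that the number of fully packed loop configurations whose link pattern consists of two matchings separated by $t$ nested arches is a polynomial in $t$. We give an explicit formula for this polynomial and an explicit product of linear factors dividing it. When one matching is empty, we determine all integer roots and their exact multiplicities, as conjectured by Fonseca and Nadeau. We also prove their root conjecture for a generic loop weight.

## 1. Introduction

Let $\mathrm{NC}_n$ be the set of noncrossing matchings of $\{1,\dots,2n\}$, and let $A_\pi$ be the number of fully packed loop configurations with link pattern $\pi$. If the openers (left ends of arches) of $\pi$ are $\pi_1<\dots<\pi_n$, put
$$\lambda(\pi)=(\pi_n-n,\dots,\pi_1-1),\qquad d(\pi)=|\lambda(\pi)|.$$
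Write $(\pi)_t$ for $\pi$ surrounded by $t$ nested arches, $()_t$ for $t$ nested arches, and $f^\lambda$ for the number of standard tableaux of shape $\lambda$. A *little arch* is an arch $\{i,i+1\}$.

Extend $\pi$ to $\mathbb Z$ by the arches $\{1-j,2n+j\}$, $j\ge1$. Let $T_\pi(a,b)$ be the number of arches with exactly one end in $\{a+1,\dots,b\}$; it is $0$ if $a\ge b$. Put
$$m_p(\pi)=\tfrac12T_\pi(p,2n-p).$$
This integer vanishes unless $1\le p\le n-1$.

### Known results

Aigner [A], completing work of Caselli, Krattenthaler, Lass and Nadeau [CKLN] on a conjecture of Zuber [Z], proved that
$$A_{\pi,\sigma}(t):=A_{(\pi)_t\sigma}$$
is a polynomial in $t$. It has degree $d(\pi)+d(\sigma)$ and leading coefficient $f^{\lambda(\pi)}f^{\lambda(\sigma)}/(d(\pi)!\,d(\sigma)!)$.

More is known about the one-sided polynomial $A_\pi(t)=A_{\pi,\emptyset}(t)$.

- Fonseca and Zinn-Justin [FZ] gave a coefficient formula for it, and for its deformation $\psi_\pi(\tau,t)$ with loop weight $\tau$. Here $A_\pi(t)=\psi_\pi(1,t)$.
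- Fonseca and Nadeau [FN, Conjecture 3.5] conjectured that its real roots are the integers $-p$, with multiplicity $m_p(\pi)$. They made the same conjecture for $\psi_\pi(\tau,t)$. They proved that $A_\pi(-1)=0$ when $m_1(\pi)=1$, leaving the multiplicity open. The predicted factors were also verified for $n\le8$ and for rectangular and some nearly rectangular shapes.
- Fonseca [F] proved that $\psi_\pi(\tau,-p)=0$ whenever $m_p(\pi)>0$, and factorized this value when $m_p(\pi)=0$. He also proved that $\sum_{\pi\in \mathrm{NC}_n}(-1)^{d(\pi)}A_\pi(-n)$ is the number of $n\times n$ alternating sign matrices. Positivity of the summands remained conjectural [F, §2.3].

### New results

Let $\pi\in\mathrm{NC}_n$ and $\sigma\in\mathrm{NC}_{n'}$. Call a pair $(r,s)$ of nonnegative integers *admissible* if $\lambda(\sigma)_{r+1}\le s$. Let $\mu_p(\pi,\sigma)$ be the maximum of $0$ and the numbers
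$$\tfrac12\Big(T_\pi(p-n'+s-r,\ 2n-p+n'+s'-r')-r-s-r'-s'\Big),\tag{1}$$
where $(r,s)$ and $(r',s')$ are admissible. The pairs $(0,n')$ and $(n',0)$ show that $\mu_p(\pi,\sigma)\ge m_p(\pi)-n'$.

The symbol $\ell_\pi$ denotes an explicit linear combination of coefficient extractions, defined in (4) and taken here at $\tau=1$.

**Theorem 1.** With $\ell_\pi$ acting on $u_1,\dots,u_n$ and $\ell_\sigma$ on $v_1,\dots,v_{n'}$,
$$A_{\pi,\sigma}(t)=(\ell_\pi\otimes\ell_\sigma)\ \frac{\prod_i(1+u_i)^{t+2n'}\prod_j(1+v_j)^{t+2n}}{\prod_{i,j}(1+u_i+u_iv_j)(1+v_j+u_iv_j)}.\tag{2}$$
Moreover,
$$A_{\pi,\sigma}(t)=\frac{Q_{\pi,\sigma}(t)}{d(\pi)!\,d(\sigma)!}\prod_{p\ge1}(t+p)^{\max(\mu_p(\pi,\sigma),\,\mu_p(\sigma,\pi))},$$
where $Q_{\pi,\sigma}\in\mathbb Z[t]$ has leading coefficient $f^{\lambda(\pi)}f^{\lambda(\sigma)}$, and $\deg A_{\pi,\sigma}=d(\pi)+d(\sigma)$.

This contains Aigner's theorem. For $\pi=()_a()_a$ and $\sigma=()()$, for example, it locates $a^2-1$ of the $a^2+1$ roots. For $\sigma=\emptyset$ it gives the factorization conjectured by Fonseca and Nadeau, and in that case the exponents are exact.

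**Theorem 2.** For every $\pi\in\mathrm{NC}_n$ and every integer $p$, the order of vanishing of $A_\pi(t)$ at $t=-p$ is exactly $m_p(\pi)$. For $p\ge n$ we have $(-1)^{d(\pi)}A_\pi(-p)>0$.

With Fonseca's sum rule, it follows that $\sum_\pi|A_\pi(-n)|$ is the number of $n\times n$ alternating sign matrices, as predicted in [FN, Conjecture 3.11].

**Theorem 3.** Let $M(\pi)=\sum_pm_p(\pi)$. Then
$$\psi_\pi(\tau,t)=\frac{\tau^{M(\pi)}}{d(\pi)!}\,Q_\pi(\tau,t)\prod_p(t+p)^{m_p(\pi)},$$
where $Q_\pi\in\mathbb Z[\tau,t]$ and $Q_\pi(0,t)$ is a positive constant. In particular, when $\tau$ is an indeterminate, the only roots $t\in\mathbb C$ of $\psi_\pi(\tau,t)$ are the integers $-p$, with multiplicity $m_p(\pi)$.

One part of [FN, Conjecture 3.5] is not proved here: the absence of *non-integer* real roots at $\tau=1$. We also do not claim that Theorem 1 finds all real roots in the two-sided case. For instance, (2) gives $A_{()(),()()}(t)=t^2+6t+7$.

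## 2. The qKZ polynomials

Put
$$\tau=-q-q^{-1},\qquad f(x,y)=\frac{qx-q^{-1}y}{q-q^{-1}}.$$
The Temperley–Lieb generator $e_i$ creates the arch $\{i,i+1\}$ and joins the former partners of $i$ and $i+1$. It multiplies by $\tau$ if this arch is already present. The map $\varphi_i$ inserts a new little arch at positions $i,i+1$. We write $x^{[k]}$ for $k$ copies of $x$.

Let $\Psi(z_1,\dots,z_{2N})=\sum_{\gamma\in\mathrm{NC}_N}\Psi_\gamma(z)\,\gamma$ be the polynomial solution of the level one qKZ equation. We use the following known facts; see [DZ1] and [DZ2, §3].

**(P1)** $\Psi_{()_N}=\prod_{1\le i<j\le N}f(z_i,z_j)f(z_{N+i},z_{N+j})$. Every component has degree at most $N-1$ in each variable.

**(P2)** The exchange relation holds:
$$(qz_i-q^{-1}z_{i+1})\Psi(\dots,z_{i+1},z_i,\dots)=\big(qz_{i+1}-q^{-1}z_i+(z_{i+1}-z_i)e_i\big)\Psi(z).$$
Equivalently, $(e_i-\tau)\Psi=D_i\Psi$, where
$$D_i\phi=\frac{qz_i-q^{-1}z_{i+1}}{z_{i+1}-z_i}\big(\phi(\dots,z_{i+1},z_i,\dots)-\phi\big).$$

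**(P3)** If an interval $J$ contains no arch of $\gamma$, then $\Psi_\gamma$ is $\prod_{i<j\in J}f(z_i,z_j)$ times a polynomial symmetric in the $z_j$, $j\in J$.

**(P4)** The wheel condition holds: $\Psi=0$ when $z_k=q^2z_j=q^4z_i$ with $i<j<k$.

**(P5)** If $z_{i+1}=q^2z_i$, then up to a nonzero constant
$$\Psi(z)=\prod_{j<i}f(z_j,z_i)\prod_{j>i+1}f(z_{i+1},z_j)\ \varphi_i\Psi(\dots,z_{i-1},z_{i+2},\dots).$$

**(P6)** For $q=e^{2\pi i/3}$, so that $\tau=1$, the value $\Psi_\gamma(z)$ is invariant under simultaneous rotation of the points and the variables. Also $\Psi_\gamma(1,\dots,1)=A_\gamma>0$, by the theorem of Cantini and Sportiello [CS].

We also need the integral formula of [DZ2, FZ]. Put $[k]=(q^k-q^{-k})/(q-q^{-1})$. For $\alpha,\pi\in\mathrm{NC}_n$ let
$$C_{\alpha,\pi}=\prod_{\{i<j\}\in\pi}\Big[\#\{l:i\le\alpha_l<j\}-\tfrac{j-i-1}2\Big].$$
This matrix has entries in $\mathbb Z[\tau]$ and diagonal entries $1$, and $C_{\alpha,\pi}=0$ unless $\lambda(\pi)\subseteq\lambda(\alpha)$.

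Let $y,y'$ be $k$-tuples. By [FZ, §§4.1–4.2], up to a constant independent of $\pi$, the component $\Psi_{(\pi)_k}(y,1^{[2n]},y')$ equals $\prod_{i<j}f(y_i,y_j)f(y_i',y_j')\prod_jf(1,y'_j)^{2n}$ times
$$\sum_\alpha (C^{-1})_{\pi,\alpha}\oint\prod_{i<j}(w_j-w_i)f(w_i,w_j)\prod_{i,j}\frac{f(y_j,w_i)}{f(w_i,y'_j)}\prod_{i=1}^n\frac{dw_i}{(w_i-1)^{\alpha_i}(qw_i-q^{-1})^{2n-\alpha_i}}.\tag{3}$$
The contours are small circles around $1$.

For a symmetric power series $g(u_1,\dots,u_n)$ define
$$\ell_\pi(g)=\sum_\alpha(C^{-1})_{\pi,\alpha}\,\big[u_1^{\alpha_1-1}\cdots u_n^{\alpha_n-1}\big]\ g\prod_{i<j}(u_j-u_i)(1+\tau u_j+u_iu_j).\tag{4}$$
For a power series $H(u)$ with constant term $1$, put
$$F_\pi(H)=\ell_\pi\big(H(u_1)\cdots H(u_n)\big).$$
This is a polynomial over $\mathbb Z[\tau]$ in finitely many coefficients of $H$.

Introduce the Möbius maps
$$U(x)=\frac{x-1}{qx-q^{-1}},\qquad \xi(x)=\tau+U(x),\qquad \eta(x)=\frac{U(x)}{1+\tau U(x)}=\frac{x-1}{q-q^{-1}x}.$$
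Direct calculation gives $\xi(x)=\eta(q^4x)$ and
$$\frac{f(y,x)}{f(y,1)}=\frac{1+\xi(y)U(x)}{1-qU(x)},\qquad \frac{f(x,y')}{f(1,y')}=\frac{1+\eta(y')U(x)}{1-qU(x)}.\tag{5}$$
Substituting $u_i=U(w_i)$ in (3), we obtain
$$\Psi_{(\pi)_k}(y,1^{[2n]},y')=\Psi_{()_{n+k}}(y,1^{[2n]},y')\;F_\pi\Big(\prod_{j=1}^k\frac{1+\xi(y_j)u}{1+\eta(y'_j)u}\Big).\tag{6}$$
The constant is fixed by the case $\pi=()_n$. Since $\xi(1)=\tau$ and $\eta(1)=0$, the polynomial $\psi_\pi(\tau,t):=\Psi_{(\pi)_t}(1,\dots,1)$ equals $F_\pi((1+\tau u)^t)$.

**Lemma 4.** For a Schur polynomial $s_\mu$, we have $\ell_\pi(s_\mu)=0$ unless $\mu\subseteq\lambda(\pi)$. Also $\ell_\pi(s_{\lambda(\pi)})=1$.

*Proof.* We have $s_\mu\prod_{i<j}(u_j-u_i)=\det(u_i^{b_j-1})$ with $b_j=\mu_{n+1-j}+j$. So the coefficient extraction indexed by $\alpha$ in (4) vanishes unless $b_j\le\alpha_j$ for all $j$, and it equals $1$ if $b=\alpha$. Now use the triangularity of $C$. ∎

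## 3. A vanishing theorem

In this section $q$ is an indeterminate. Cancelling outer variables to reach negative $t$ is an idea of [FN, F]. We combine it with a degree count and the irreducibility of Temperley–Lieb modules.

**Lemma 5.** Let $I\subseteq\{1,\dots,2N\}$ be a nonempty interval. Impose $z_j=q^4z_i$ for $h$ disjoint pairs $(i,j)$, with $i$ to the left of $I$ and $j$ to its right. If $\Psi_\gamma$ does not become zero, then $\gamma$ has at least $|I|+h-N$ arches inside $I$.

*Proof.* Expand the specialized vector $\Psi$ in monomials in the remaining variables. Let $W$ be the $\mathbb Q(q)$-span of its coefficient vectors; by hypothesis $W\neq0$. By (P2), $W$ is a module over the Temperley–Lieb algebra generated by the $e_i$ with $i,i+1\in I$.

Let $V_c$ be the span of the matchings with at least $c$ arches inside $I$. It is a submodule. The quotient $V_c/V_{c+1}$ is a direct sum of copies of the standard module on $|I|$ points with $c$ arches, one copy for each configuration outside $I$. Standard modules are irreducible for generic $q$ [RS].

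Take $c$ maximal with $W\subseteq V_c$. Then $W$ has a nonzero projection to one of these copies, so it projects onto that copy. Hence $\Psi_\delta\ne0$ for some $\delta$ whose $c$ arches inside $I$ are nested and occupy the last $2c$ points of $I$.

The first $|I|-c$ points of $I$ contain no arch of $\delta$. Let $z$ be the variable of the first of them. By (P3), $\Psi_\delta$ has $|I|-c-1$ distinct linear factors involving $z$. By (P4), it has $h$ further factors $z-q^2z_i$, one for each pair. So (P1) gives $|I|-c-1+h\le N-1$. As $W\subseteq V_c$, the lemma follows. ∎

**Proposition 6.** Let $a,b\in\mathbb Z$ and $r,s\ge0$ satisfy $r-s=a+b-2n$ and $r+s<T_\pi(a,b)$. Then, identically in $\tau$, the $\xi_i$ and the $\eta_j$,
$$F_\pi\left((1+\tau u)^{-a}\,\frac{\prod_{i=1}^r(1+\xi_iu)}{\prod_{j=1}^s(1+\eta_ju)}\right)=0.$$

*Proof.* Formula (6) gives $F_{(\pi)_1}(H)=F_\pi((1+\tau u)H)$ for rational $H$. We may therefore replace $(\pi,a,b)$ by $((\pi)_1,a+1,b+1)$. Repeating this, we may assume $0\le a<b\le2n$.

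Put $k=r+2n-b=s+a$. In (6), let $y$ consist of $r$ indeterminates and $2n-b$ copies of $q^{-4}$. Let $y'$ consist of $s$ indeterminates and $a$ copies of $q^4$. Since $\xi(q^{-4})=0$ and $\eta(q^4)=\tau$, the last factor of (6) is the expression in the statement. The factor $\Psi_{()_{n+k}}$ is nonzero by (P1).

Let $I$ consist of the points $a+1,\dots,b$ of $\pi$. Pair the copies of $q^{-4}$ with the points $b+1,\dots,2n$ of $\pi$. Pair the points $1,\dots,a$ with the copies of $q^4$. These are $h=2n-|I|$ pairs as in Lemma 5, and $N=n+k$.

If the expression were nonzero, $I$ would contain at least $n-k$ arches. Then
$$T_\pi(a,b)\le b-a-2(n-k)=r+s,$$
a contradiction. ∎

The next identity turns this vanishing into multiplicities.

**Lemma 7.** Let $H$ have coefficients in any commutative $\mathbb Q[\tau]$-algebra. Then
$$\frac{d^k}{d\epsilon^k}F_\pi\big((1+\tau u)^\epsilon H\big)\Big|_{\epsilon=0}=\int_{[0,\tau]^k}\partial_{\xi_1}\cdots\partial_{\xi_k}F_\pi\Big(H\prod_{j=1}^k\frac{1+\xi_ju}{1+x_ju}\Big)\Big|_{\xi=x}\,dx.$$

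*Proof.* The integrand is a polynomial in $x$. Each derivative on the right inserts the factor $\sum_iu_i/(1+x_ju_i)$ under $\ell_\pi$. Its integral over $[0,\tau]$ is $\sum_i\log(1+\tau u_i)$, which is the factor inserted by each derivative on the left. ∎

Proposition 6 with $a=p$, $b=2n-p$ and $r=s=k<m_p(\pi)$ now gives
$$(t+p)^{m_p(\pi)}\ \text{ divides }\ \psi_\pi(\tau,t).\tag{7}$$

## 4. Proof of Theorem 1

In this section and the next, $q=e^{2\pi i/3}$ and $\tau=1$.

### The formula

We start from a locality property used by Aigner [A]. Suppose $\sigma$ occupies a block of consecutive points of a larger matching, with variables $x_1,\dots,x_{2n'}$. Then
$$\Psi_{\cdots\sigma\cdots}=\mathcal D_\sigma\Psi_{\cdots()_{n'}\cdots},$$
where $\mathcal D_\sigma$ is a polynomial in the operators $D_i$ of the block and depends only on $\sigma$.

To see this, suppose $\sigma\ne()_{n'}$ and choose a closer $i$ followed by an opener. In $e_i\sigma$, the arch $\{i,i+1\}$ is enclosed by another arch of the block. So all preimages of $e_i\sigma$ under $e_i$ differ from it only inside the block. All of them except $\sigma$ have $d<d(\sigma)$. The claim follows from (P2) by induction on $d(\sigma)$.

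For a power series $\phi$ at $x=(1,\dots,1)$, put $L_\sigma(\phi)=(\mathcal D_\sigma\phi)(1,\dots,1)$. This depends on finitely many Taylor coefficients. The $D_i$ commute with multiplication by symmetric functions of all the $x_j$. Hence, for any invertible series $h$, we may make the following replacement under $L_\sigma$:
$$\prod_{j>n'}h(x_j)\ \longrightarrow\ \prod_{j\le n'}\frac{h(1)^2}{h(x_j)}.\tag{8}$$

Put $v_j=U(x_j)$ for $j\le n'$. Apply $L_\sigma$ to $\Psi_{()_{n'+k}}(y,x,1^{[k]})$ and use (5), (6) and (8). This gives
$$L_\sigma\big(\Psi_{()_{n'}}(x)\,g(v_1,\dots,v_{n'})\big)=\ell_\sigma(g)\tag{9}$$
for $g=\prod_{i,j}(1+\xi(y_i)v_j)$. These products span the symmetric polynomials in $v$. So (9) holds for every symmetric power series $g$.

The matching $(\pi)_t()_{n'}$ is a rotation of $(\pi)_{t+n'}$. By (P6) and (6), $\Psi_{(\pi)_t()_{n'}}(1^{[2n+2t]},x)$ equals
$$\Psi_{()_{n'}}(x)\prod_{j\le n'}f(1,x_j)^{n+t}\prod_{j>n'}f(x_j,1)^{n+t}\ F_\pi\left((1+u)^t\frac{\prod_{j>n'}(1+\xi(x_j)u)}{\prod_{j\le n'}(1+\eta(x_j)u)}\right).$$
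Applying $L_\sigma$ yields $A_{\pi,\sigma}(t)$. Use (8) with $h(x)=f(x,1)^{n+t}\prod_i(1+\xi(x)u_i)$, and note that $f(1,x_j)/f(x_j,1)=1+v_j$. Then (9) gives
$$A_{\pi,\sigma}(t)=\ell_\sigma\Big(\prod_j(1+v_j)^{t+n}\;F_\pi\big((1+u)^{t+n'}P(u)\widetilde P(u)\big)\Big),\tag{10}$$
where
$$P(u)=\prod_j\frac{1+u}{1+(1+v_j)u},\qquad \widetilde P(u)=\prod_j\Big(1+\frac{v_j}{1+v_j}u\Big)^{-1}.$$
This is (2). In particular $A_{\pi,\sigma}=A_{\sigma,\pi}$.

By Lemma 4, only terms of degree at most $d(\pi)$ in $u$ and at most $d(\sigma)$ in $v$ contribute to (2). The degree $k$ part of $k!\prod_i(1+u_i)^t$ has coefficients in $\mathbb Z[t]$, and its leading term in $t$ is $t^k(\sum_i u_i)^k$. Since $(\sum_i u_i)^k=\sum_{|\mu|=k}f^\mu s_\mu$, Lemma 4 shows that $d(\pi)!\,d(\sigma)!\,A_{\pi,\sigma}$ lies in $\mathbb Z[t]$, with leading term $f^{\lambda(\pi)}f^{\lambda(\sigma)}t^{d(\pi)+d(\sigma)}$.

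### The linear factors

Let $\Lambda$ be the ring of symmetric functions over $\mathbb Q$. Let $\mathcal I$ be the ideal spanned by the $s_\mu$ with $\mu\not\subseteq\lambda(\sigma)$. By Lemma 4, $\ell_\sigma$ factors through $\Lambda/\mathcal I$. Each factor of $P$ and $\widetilde P$ equals $1$ at $v_j=0$, so we may regard their coefficients as elements of the degree completion of $\Lambda$.

Fix admissible pairs $(r,s)$ and $(r',s')$, and an integer $k\ge0$ smaller than (1). We claim that
$$F_\pi\Big((1+u)^{n'-p}P\widetilde P\prod_{j=1}^k\frac{1+\xi_ju}{1+\eta_ju}\Big)\equiv0\pmod{\mathcal I}.\tag{11}$$

Consider the specialization of $\Lambda$ sending the $l$th power sum to $\sum_{i\le r}v_i^l-\sum_{j\le s}w_j^l$. Its kernel is spanned by the $s_\mu$ with $\mu_{r+1}>s$ [BR], so it is contained in $\mathcal I$. If $\phi(0)=1$, it sends $\prod_j\phi(v_j)$ to $\prod_{i\le r}\phi(v_i)\big/\prod_{j\le s}\phi(w_j)$.

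Give $P$ and $\widetilde P$ independent alphabets. Specialize the first using $(r,s)$ and the second using $(r',s')$. The argument of $F_\pi$ in (11) becomes $(1+u)^{-a}$, where $a=p-n'+s-r$, times a quotient of $s+s'+k$ linear factors by $r+r'+k$ linear factors.

By the choice of $k$, Proposition 6 applies with $b=2n-p+n'+s'-r'$, and the specialized expression is zero. So every homogeneous part of the two-alphabet expression lies in $\mathcal I\otimes\Lambda+\Lambda\otimes\mathcal I$. Identifying the alphabets proves (11).

By Lemma 7 over $\Lambda/\mathcal I$ and formula (10), $A_{\pi,\sigma}$ vanishes at $-p$ to order at least $\mu_p(\pi,\sigma)$. By symmetry the order is also at least $\mu_p(\sigma,\pi)$. Division by a monic integer polynomial preserves integrality. ∎

## 5. Proof of Theorem 2

By (7), it remains to bound the multiplicities from above and to determine the signs. For $p\le0$ we have $A_\pi(-p)>0$. For $p>0$ we show that the integrand of Lemma 7, with $k=m_p(\pi)$, has constant sign.

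We write $\doteq$ for equality up to a scalar factor that is rational in the parameters, and finite and nonzero at the values considered. We use
$$\eta(1)=0,\quad\eta(q)=1,\quad\eta(q^2)=\infty,\quad \xi(x)=\eta(qx)=\frac1{1-\eta(x)}.\tag{12}$$

### 5.1. Rows of tiles

Consider square tiles with side midpoints N, E, S, W. Tile $\mathsf a$ joins W to S and N to E. Tile $\mathsf b$ joins W to N and S to E.

Place a row of $L$ tiles under $L$ consecutive points of a matching. The south sides replace these points. The two ends of the row become new points immediately to their left and right. Closed loops are erased.

Give the two choices for the $j$th tile the weights $a_j$ and $b_j$, and sum over all choices. This defines an operator $\mathcal R$. If the new left point has position $i$, reading the row in either direction gives
$$\begin{aligned}\mathcal R&=(a_L+b_Le_{i+L})\cdots(a_1+b_1e_{i+1})\,\varphi_i\\&=(b_1+a_1e_i)\cdots(b_L+a_Le_{i+L-1})\,\varphi_{i+L}.\end{aligned}\tag{13}$$

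**Lemma 8.** If no entry of the tuples $\mathbf l,\mathbf r$ equals $qw$, then
$$\Psi(\mathbf l,w,x_1,\dots,x_L,q^2w,\mathbf r)\doteq\mathcal R\,\Psi(\mathbf l,x_1,\dots,x_L,\mathbf r),$$
with $a_j=w-x_j$ and $b_j=qw-q^{-1}x_j$. Thus $a_j/b_j=-\eta(x_j/w)$.

*Proof.* For generic variables, apply (P5) to $\Psi(\mathbf l,w,q^2w,x,\mathbf r)$. Then move $q^2w$ to the right using (P2). Up to a constant, the $j$th move is $(a_j+b_je_{i+j})/f(q^2w,x_j)$, and its denominator cancels a factor from (P5).

What remains is a polynomial identity with prefactor a nonzero constant times $\prod_{z\in\mathbf l}f(z,w)\prod_{z\in\mathbf r}f(q^2w,z)$. This prefactor is nonzero under the hypothesis. ∎

### 5.2. A change of signs

Define $S\gamma=(-1)^{d(\gamma)}\gamma$. Up to a constant, $d(\gamma)$ is the sum of the openers, and every arch joins points of opposite parity. Two facts follow.

- If $e_i\gamma\ne\gamma$, then $d(e_i\gamma)-d(\gamma)$ is odd. This parity rule appears in [DF].
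- Rotation and $\varphi_i$ commute with $S$ up to a sign independent of $\gamma$.

So the off-diagonal entries of $S(1-ce_i)S$ are $0$ or $c$. Its diagonal entry at $\gamma$ is $1-c$ if $\{i,i+1\}\in\gamma$, and $1$ otherwise. In particular, *this matrix is nonnegative for $0\le c\le1$*.

Let $0\le r\le n$ and $L=2n-2r$. Let $y,y'$ be $k$-tuples such that $\xi_j=\xi(y_j)$ and $\eta_j=\eta(y'_j)$ lie in $[0,1]$. In particular $y_j\neq q$ and $y_j'\ne q^2$. Put
$$z=\big(1^{[r]},\,y',\,q^{[r]},\,(q^2)^{[r]},\,y,\,1^{[r]},\,1^{[L]}\big).$$
This is a rotation of $z^\circ=((q^2)^{[r]},y,1^{[2n]},y',q^{[r]})$. Let $\Pi$ be the corresponding rotation of $(\pi)_{r+k}$. Its last $L$ points are the points $r+1,\dots,2n-r$ of $\pi$. By (6),
$$\Psi_\Pi(z)=\Psi_{()_{n+r+k}}(z^\circ)\,F_\pi\Big((1+u)^{-r}\prod_{j=1}^k\frac{1+\xi_ju}{1+\eta_ju}\Big).\tag{14}$$
By (P1) and (12), the first factor on the right is nonzero in the two cases we use: when all $\xi_j,\eta_j\in(0,1)$, and when all $\xi_j=0$ and all $\eta_j=1$.

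Now apply Lemma 8 to $\Psi(z)$ in two stages, always removing the innermost pair.

1. Remove the $r$ pairs $(1,q^2)$ surrounding $(y',q^{[r]})$. In these rows, $-a_j/b_j$ is $\eta_j$ or $1$.
2. Remove the $r$ pairs $(q,1)$ surrounding $y$. In these rows, $-b_j/a_j=1-\xi_j$.

The hypothesis of Lemma 8 holds at each step. Use the second line of (13) in stage 1 and the first line in stage 2. We obtain
$$S\Psi(z)\doteq K\,S\Psi(y',y,1^{[L]}),\tag{15}$$
where every entry of the matrix $K$ is a polynomial with nonnegative coefficients in the quantities $\xi_j$, $1-\xi_j$, $\eta_j$, $1-\eta_j$.

### 5.3. The case $p\ge n$

Take $r=n$, $k=p-n$, $y'=q^{[k]}$ and $y=(q^2)^{[k]}$. The last factor in (14) is then $A_\pi(-p)$.

By (P5), $\Psi(y,y')$ is a multiple of a single matching, and by rotation so is $\Psi(y',y)$. Applying the rows of stage 2 shows that $S\Psi(q^{[p]},(q^2)^{[k]},1^{[n]})$ is a multiple of a nonnegative vector. Its $()_p$-component is nonzero by (P1).

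Stage 1 attaches a rectangle with $n$ rows and $p$ columns under the first $p$ points. Here $a_j=-b_j$, so we may also read these rows from left to right. After the change of signs and normalization, each tile acts by the nonnegative matrix $S(1-e_i)S$. Each choice of tile contributes $1$, provided its W and N sides are not already joined by what has been placed earlier. We exhibit one such tiling that turns $()_p$ into $\Pi$.

The arches of $()_p$ connect the top of the rectangle to the last $p$ points. So the points $1,\dots,2n$ of $\pi$ correspond to the tops of columns $n,\dots,1$, followed by the left ends of rows $1,\dots,n$, counted from the top.

Draw a lattice path starting on the top side, at distance $n$ from the north-west corner. Take a west step for each opener of $\pi$ and a south step for each closer. Put $\mathsf a$ on the tiles north-west of this path, and $\mathsf b$ on all others.

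The $\mathsf a$-strands run diagonally and join the $2n$ points to the $2n$ steps, in order. The $\mathsf b$-strands run antidiagonally. They join each west step to its matching south step, and they join the other $2p$ boundary points by nested arches. The result is $\Pi$, and there are no closed loops.

The W and N sides of a $\mathsf b$-tile are not already joined, since that would create a loop. Those of an $\mathsf a$-tile lead back to two different boundary points. So this tiling contributes positively.

Hence the numbers $(-1)^{d(\Pi)}\Psi_\Pi(z)$, for $\pi\in\mathrm{NC}_n$, are nonzero and have a common complex argument. The parity of $d(\Pi)-d(\pi)$ is independent of $\pi$, and $A_{()_n}(t)=1$. So (14) gives
$$(-1)^{d(\pi)}A_\pi(-p)>0\qquad(p\ge n).\tag{16}$$

### 5.4. The case $1\le p<n$

Take $r=p$ and $k=m:=m_p(\pi)$. Call the last $L=2n-2p$ points *inner*, and call an arch inner if both its ends are inner. Exactly $2m$ inner points of $\Pi$ lie on no inner arch. We call them *free*.

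**Step 1: only one matching contributes to (15).** The rows defining $K$ do not touch the inner points. So $K_{\Pi,\beta}\ne0$ forces every inner arch of $\beta$ to be an arch of $\Pi$. But $\beta$ has only $2m$ non-inner points. Hence $\beta$ has exactly the inner arches of $\Pi$, and its first $2m$ points are joined to the free points. This determines $\beta$.

**Step 2: $K_{\Pi,\beta}>0$ on $(0,1)^{2m}$.** This entry does not change if we delete all inner arches. Doing so replaces $\pi$ by a matching $\pi^\circ\in\mathrm{NC}_{p+m}$. At $\xi_j=0$ and $\eta_j=1$, the last factor of (14) for $\pi^\circ$ is $A_{\pi^\circ}(-p-m)$, which is nonzero by (16).

So $K_{\Pi,\beta}$ is not the zero polynomial. It has nonnegative coefficients in $\xi_j,1-\xi_j,\eta_j,1-\eta_j$, so it is positive on the open cube. On that cube, (14) and (15) therefore give
$$F_\pi\Big((1+u)^{-p}\prod_{j=1}^m\frac{1+\xi_ju}{1+\eta_ju}\Big)\doteq\Psi_\beta(y',y,1^{[L]}).\tag{17}$$

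**Step 3: the integrand.** By (P3),
$$\Psi_\beta(z_1,\dots,z_{2m},1^{[L]})=R(z_1,\dots,z_{2m})\prod_{i<j\le2m}f(z_i,z_j),$$
with $R$ a symmetric polynomial.

Fix distinct $x_1,\dots,x_m\in(0,1)$, and define $w_j$ by $\eta(w_j)=x_j$. By (12), no ratio $w_i/w_j$ equals $q^{\pm1}$. The point $\xi=\eta=x$ corresponds to $y'=w$ and $y=q^2w$. There each factor $f(y'_j,y_j)$ has a simple zero as a function of $\xi_j$, and all other factors $f$ are nonzero. So (17) gives
$$G(x):=\partial_{\xi_1}\cdots\partial_{\xi_m}F_\pi\Big((1+u)^{-p}\prod_j\frac{1+\xi_ju}{1+x_ju}\Big)\Big|_{\xi=x}\doteq R(w,q^2w).\tag{18}$$

**Step 4: $R(w,q^2w)\ne0$.** By the symmetry of $R$ and rotation invariance, it suffices to prove
$$\Psi_{\beta'}(w_1,\dots,w_m,1^{[L]},q^2w_m,\dots,q^2w_1)\ne0.$$
Here $\beta'$ is obtained from $\beta$ by rotating its first $m$ points to the end.

Remove the $m$ pairs $(w_j,q^2w_j)$ by Lemma 8. The whole vector is then a nonzero multiple of the result of applying $m$ rows to $\Psi(1^{[L]})$. In the $j$th row,
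$$a/b=-\eta(1/w_j)=\frac{x_j}{1-x_j}>0.$$
All components of $\Psi(1^{[L]})$ are positive. There is no cancellation, so it suffices to produce $\beta'$ by one tiling of $m$ rows.

We use induction on $m$, the case $m=0$ being trivial. Let $j_1<\dots<j_{2m}$ be the free points. Start from the matching of the same kind with $m-1$ outer points on each side and the extra inner arch $\{j_{2m-1},j_{2m}\}$. Add one row as follows.

- Put $\mathsf b$ under each opener and $\mathsf a$ under each closer of an inner arch of $\beta'$. By induction on nesting, each block of such arches is reproduced below the row, and the west and east ends of the block are joined.
- Put $\mathsf a$ under $j_1,\dots,j_{2m-1}$ and $\mathsf b$ under $j_{2m}$.

The left end of the row is then joined to $j_1$, and the right end to $j_{2m}$. For $i\le2m-2$, the strand above $j_i$ moves to $j_{i+1}$. The extra arch closes into a loop. The result is $\beta'$.

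**Conclusion.** The polynomial $G$ is real and symmetric. By (18) and Step 4, it has no zero on the connected set $0<x_1<\dots<x_m<1$. So it has one strict sign almost everywhere on $[0,1]^m$. By Lemma 7,
$$A_\pi^{(m)}(-p)=\int_{[0,1]^m}G(x)\,dx\ne0.$$
Together with (7) and (16), this proves Theorem 2. ∎

## 6. Proof of Theorem 3

Let $q$ be generic again. By (4), the coefficient of $\tau^k$ in $\psi_\pi(\tau,t)=F_\pi((1+\tau u)^t)$ has degree at most $k$ in $t$. Its coefficient of $t^k$ is $c_k(\pi)/k!$, where
$$c_k(\pi)=\ell_\pi\big((u_1+\dots+u_n)^k\big)\big|_{\tau=0}.$$

Write $M=M(\pi)$. By (7), the coefficient of each $\tau^k$ is divisible by $\prod_p(t+p)^{m_p(\pi)}$, which has degree $M$. It therefore vanishes for $k<M$, and for $k=M$ it equals
$$\frac{c_M(\pi)}{M!}\prod_p(t+p)^{m_p(\pi)}.$$
As in Section 4, $d(\pi)!\,\psi_\pi\in\mathbb Z[\tau,t]$. So it only remains to prove $c_M(\pi)>0$.

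We use induction on $M$. If $M=0$, then $\pi=()_n$ and $c_0(\pi)=1$. Assume $M\ge1$.

At $z=(1,\dots,1)$ we have $D_i\Psi=(q-q^{-1})(\partial_i-\partial_{i+1})\Psi$. Summing (P2) gives, at this point,
$$\sum_{i=1}^{2N-1}(e_i-\tau)\Psi=(q-q^{-1})(\partial_1-\partial_{2N})\Psi.$$
Take the component $(\pi)_t$, with $t\ge1$ and $N=n+t$. Compute the right side from (6), using $\xi'(1)=\eta'(1)=1/(q-q^{-1})$. If $\pi$ has $l$ little arches, the result is
$$\sum_{(i,\gamma)}\psi_\gamma(\tau,t-1)=\tau(n+t-l)\,\psi_\pi(\tau,t)+\ell_\pi\bigg(\sum_j\Big(u_j+\frac{u_j}{1+\tau u_j}\Big)\prod_h(1+\tau u_h)^t\bigg).$$
The sum on the left runs over $1\le i\le2n+1$ and $\gamma\in\mathrm{NC}_{n+1}$ with $\gamma\ne(\pi)_1$ and $e_i\gamma=(\pi)_1$.

This is a polynomial identity in $\tau$ and $t$. Since $\tau^M$ divides $\psi_\pi$, its coefficient of $(\tau t)^{M-1}$ gives
$$2c_M(\pi)=\sum_{(i,\gamma)}c_{M-1}(\gamma).\tag{19}$$

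*Every term of (19) is nonnegative.* Applying $e_i$ cannot increase the number of arches leaving an interval unless the interval separates $i$ from $i+1$. In that case it increases the number by at most $2$. At most one of the centred intervals defining the $m_p$ separates $i$ from $i+1$. Since $M((\pi)_1)=M$, we get $M(\gamma)\ge M-1$. Thus $c_{M-1}(\gamma)$ is zero if $M(\gamma)>M-1$, and is positive by induction if $M(\gamma)=M-1$.

*Some term of (19) is positive.* Since $\pi\ne()_n$, it has a little arch $\{p,p+1\}$ with $p\ne n$. Assume $p<n$; the other case is the mirror image.

This arch leaves $I=\{p+1,\dots,2n-p\}$. The number of arches leaving $I$ is even, so there is another one, $\{j,k\}$ with $k\in I$. Choose it with $k$ minimal. The points strictly between $p+1$ and $k$ are then matched among themselves.

Replacing $\{p,p+1\}$ and $\{j,k\}$ by $\{j,p\}$ and $\{p+1,k\}$ therefore gives a noncrossing matching $\pi'$ with $e_p\pi'=\pi$. We have $m_p(\pi')=m_p(\pi)-1$. A larger centred interval contains $p$, $p+1$ and $k$, while a smaller one contains none of $j$, $p$, $p+1$. So all other multiplicities are unchanged.

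Hence $\gamma=(\pi')_1$ occurs in (19) with $M(\gamma)=M-1$, and $c_M(\pi)>0$. ∎
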